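\documentclass[11pt]{article}
\usepackage{hyperref}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title{{\bf On the Size of Genuinely Unextendible Product Bases}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em genuinely unextendible product basis} (GUPB) of $\C^{d_1} \otimes \cdots \otimes \C^{d_N}$ is a set of pairwise orthogonal product vectors whose orthogonal complement is nonzero and contains no nonzero vector that factors across a bipartition of the $N$ parties.
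Lower bounds on the size of such a set were proved before any example was known, and the first examples were found in 2026.

We determine the order of magnitude of the minimum size of a GUPB.
For every $N \geq 3$ and every even $d \geq 4$, we construct a GUPB of size $2d^{N-1}$ in $(\C^d)^{\otimes N}$, which is optimal up to a factor smaller than $2$.
For arbitrary dimensions $4 \leq d_1 \leq \cdots \leq d_N$, we prove that the minimum size is $\Theta(d_2 \cdots d_N)$, with constants depending only on $N$.
We also show that the local dimensions need not grow with the number of parties: a GUPB exists whenever one dimension is at least $3$ and all the others are at least $4$.
The proofs share some features with a method used by Chawin and Haviv to show that graphs are not subspace choosable.
\end{abstract}

\section{Introduction}

An {\em unextendible product basis} (UPB) is a set of pairwise orthogonal product vectors in a tensor product space that does not span the space, and yet cannot be enlarged by another nonzero product vector orthogonal to all of its members.
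This notion was introduced by Bennett et al.~\cite{BDMSST99} (see also~\cite{DMSST03}) as a source of bound entangled states, and it soon led to an extremal question: how small can a UPB be?
A UPB of $\C^{d_1} \otimes \cdots \otimes \C^{d_N}$ has at least $1+\sum_\ell (d_\ell-1)$ elements.
Alon and Lov\'asz~\cite{AL01} used orthogonal representations of graphs to characterize the cases of equality.
Further cases were handled by Feng~\cite{Feng06}, Johnston~\cite{Johnston13}, and Chen and Johnston~\cite{CJ15}, and the answer was recently completed by Wang~\cite{Wang26}.

When there are three or more parties, the orthogonal complement of a UPB may still contain vectors in which one group of parties is not entangled with the rest.
Demianowicz and Augusiak~\cite{DA18} raised the question of whether such vectors can be avoided as well.
This leads to the following definition.

\begin{definition}\label{def:gupb}
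Let $\calH = \C^{d_1} \otimes \cdots \otimes \C^{d_N}$, and for $X \subseteq [N]$ put $\calH_X = \bigotimes_{\ell \in X} \C^{d_\ell}$.
A {\em product vector} is a nonzero vector of the form $x_1 \otimes \cdots \otimes x_N$.
A {\em biproduct vector} is a nonzero vector of the form $x \otimes y$ with $x \in \calH_X$ and $y \in \calH_{[N] \setminus X}$, for some nonempty $X \subsetneq [N]$.
A set of pairwise orthogonal product vectors is {\em blocking} if no biproduct vector is orthogonal to all of its members.
A blocking set that does not span $\calH$ is a {\em genuinely unextendible product basis} (GUPB).
The smallest size of a blocking set is denoted by $g(d_1,\ldots,d_N)$.
\end{definition}
\noindent
Throughout, $D = d_1 \cdots d_N$ stands for the dimension of $\calH$, and we write $g_N(d)$ for $g(d,\ldots,d)$ with $N$ arguments.
The standard basis is blocking, so $g(d_1,\ldots,d_N) \leq D$.
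A GUPB exists precisely when this inequality is strict, and in that case $g(d_1,\ldots,d_N)$ is the minimum size of a GUPB.

No GUPB exists if some $d_\ell$ equals $2$, because $\C^2 \otimes \C^M$ has no UPB for any $M$~\cite{BDMSST99,DMSST03}.
The size of a GUPB was studied by Demianowicz~\cite{Dem22} and by Shi, Bai, Zhang, Zhao, and Chiribella~\cite{SBZZC23}.
It is at least $D/d_\ell$ for every $\ell$, and the bound of~\cite{SBZZC23} gives, for equal dimensions,
\begin{equation}\label{eq:lower}
g_N(d) \geq \frac{N \cdot d^{N-1}-1}{N-1}.
\end{equation}
Whether GUPBs exist at all remained open until 2026, when Li~\cite{Li26} constructed them from maximum distance separable codes, and Shi, Bai, Zhang, Zhao, and Li~\cite{SBZZL26} found one of minimum size in $\C^3 \otimes \C^3 \otimes \C^3$.
To the best of our knowledge, the order of growth of $g_N(d)$, which lies between $d^{N-1}$ and $d^N$, has not been determined for any $N \geq 3$.
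Tensor powers of a three-qutrit example do not reach the lower bound, since by~\eqref{eq:lower} their size in local dimension $d$ is at least $d^{\log_3 13} > d^{2.33}$.

Our approach has a parallel in the study of {\em subspace choosability}, where every vertex of a graph is given a subspace and has to pick from it a nonzero vector orthogonal to those picked by its neighbors.
To rule out all such choices, Chawin and Haviv~\cite[Theorem~2.2]{CH21} build the subspaces from partitions, retain of a chosen vector only a class of the partition that it meets, and show that each of the finitely many outcomes forces a non-orthogonal pair.
For complete bipartite graphs, they combine this reasoning with tensor products and with families of vectors in which every sufficiently large subfamily spans the space~\cite[Theorem~1.5]{CH21}.
A biproduct vector orthogonal to a given set is also a choice of nonzero vectors under orthogonality constraints, and we exclude it by similar tools.

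\subsection{Our Contribution}

Our first result shows that the lower bound~\eqref{eq:lower} is tight up to a factor of $2$ in every even dimension, whatever the number of parties.

\begin{theorem}\label{thm:even}
For every $N \geq 3$ and every even $d \geq 4$, the space $(\C^d)^{\otimes N}$ has a GUPB of size $2 \cdot d^{N-1}$.
\end{theorem}
\noindent
For three parties, the theorem and~\eqref{eq:lower} give $(3d^2-1)/2 \leq g_3(d) \leq 2d^2$ for all even $d \geq 4$.

The theorem has a consequence for mixed states.
The projection onto the orthogonal complement of a set of orthogonal product vectors remains a projection under every partial transposition~\cite{BDMSST99}.
We thus obtain states of rank $(1-2/d) \cdot d^N$ that have a positive partial transpose across every bipartition and no biproduct vector in their range.

We next allow arbitrary local dimensions, and determine the order of magnitude of $g$ for every fixed number of parties.

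\begin{theorem}\label{thm:general}
For every $N \geq 3$ and all positive integers $d_1 \leq \cdots \leq d_N$,
\[ \frac{D}{d_1} \leq g(d_1,\ldots,d_N) \leq 28 N^2 \cdot \frac{D}{d_1}.\]
\end{theorem}
\noindent
The lower bound here is the known one. The next theorem ensures that $g$ is indeed the minimum size of a GUPB in all the systems that it covers.

\begin{theorem}\label{thm:existence}
For every $N \geq 3$, the space $\C^3 \otimes (\C^4)^{\otimes (N-1)}$ has a GUPB of size $6 \cdot 4^{N-2}$.
Moreover, $\C^{d_1} \otimes \cdots \otimes \C^{d_N}$ has a GUPB whenever $d_1 \geq 3$ and $d_2, \ldots, d_N \geq 4$.
\end{theorem}
\noindent
We are not aware of an earlier construction with bounded local dimensions and arbitrarily many parties.

Our last result shows that the lower bound $D/\min_\ell d_\ell$ can be approached within a factor arbitrarily close to $1$ when one party is large.

\begin{theorem}\label{thm:large}
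For every $N \geq 3$, every $T \geq 2$, and every positive $d$ divisible by $4$,
\[ (T-1) \cdot d^{N-1} \leq g\big((T-1) d, d, \ldots, d\big) \leq T \cdot d^{N-1},\]
where $d$ appears $N-1$ times after the first argument.
\end{theorem}

All the upper bounds rest on a lifting theorem (Theorem~\ref{thm:lifting}).
It takes a bipartite UPB with a suitable structure on its second party and replaces this party by any number of parties.
Each vector of the second party is replaced by a family of product vectors indexed by a coset of a parity-check code.
For Theorem~\ref{thm:even}, we use the orthogonality graph that Chen and Johnston~\cite{CJ15} use for UPBs of size $2d$ in $\C^d \otimes \C^d$, namely, two cliques joined by a perfect matching, and we give it a new realization that can be lifted.

We do not determine the exact value of $g$, and we do not know whether the factor $N^2$ in Theorem~\ref{thm:general} can be replaced by an absolute constant.
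Our results also leave open the existence of GUPBs in systems of four or more parties, at least two of which have dimension $3$.

\subsection{Outline}
Section~\ref{sec:lifting} contains the lifting theorem.
Section~\ref{sec:seeds} constructs the bipartite objects to which it is applied, and derives Theorem~\ref{thm:even} along with the constructions needed for Theorems~\ref{thm:existence} and~\ref{thm:large}.
Section~\ref{sec:general} recalls the lower bounds, passes to arbitrary local dimensions, and completes the proofs of Theorems~\ref{thm:general},~\ref{thm:existence}, and~\ref{thm:large}.

\section{From Two Parties to Many}\label{sec:lifting}

This section shows how a structured bipartite UPB gives rise to a blocking set for any number of parties.
All the vectors that we construct are real, so they span a real coordinate space if and only if they span the corresponding complex one.
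The following standard fact will let us combine finitely many spanning conditions that are verified separately.

\begin{lemma}\label{lemma:generic}
Consider a finite sequence of variable orthonormal bases of real Euclidean spaces.
Suppose that we are given finitely many conditions, each stating that a certain list of vectors spans a certain space, where every vector in the list is a tensor product of fixed real vectors and of vectors from the variable bases.
If each condition holds for some choice of the bases, then a single choice satisfies all of them.
\end{lemma}

\begin{proof}
Changing the sign of a basis vector does not affect the conditions, so we may let the bases range over a product of special orthogonal groups, which is a connected real-analytic manifold.
If a condition holds at some point, then some maximal minor of the corresponding matrix is nonzero at that point.
This minor is a real-analytic function that does not vanish identically, so its zero set has measure zero.
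Hence, almost every choice satisfies all the conditions.
\end{proof}

\subsection{Seeds}

Fix positive integers $m_1, \ldots, m_h$ and a finite set $J$, whose elements serve as names of bases. Put
\[ d = m_1 \cdots m_h, \qquad \Gamma = \Z_{m_1} \times \cdots \times \Z_{m_h}, \qquad \Omega = J^h \times \Gamma.\]
A {\em basis system} $\beta$ specifies, for every $i \in [h]$ and $c \in J$, an orthonormal basis $(\beta_{i,c}(a))_{a \in \Z_{m_i}}$ of $\R^{m_i}$.
It assigns to every $(b,s) \in \Omega$ the unit vector
\[ \beta(b,s) = \beta_{1,b_1}(s_1) \otimes \cdots \otimes \beta_{h,b_h}(s_h) \in \R^d.\]
In the {\em standard} system, all the bases are the standard ones, so $\beta(b,s)$ is the standard basis vector $e_s$ of $\R^d$ for every $b$.

We say that two elements $(b,s)$ and $(b',s')$ of $\Omega$ {\em clash} if $b_i = b'_i$ and $s_i \neq s'_i$ for some $i \in [h]$.
Clashing elements receive orthogonal vectors in every basis system.

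\begin{definition}\label{def:seed}
A {\em $(k,d)$-seed} consists of a set $A \subseteq \Omega$, for some $m_1,\ldots,m_h$ and $J$ as above, and of nonzero vectors $f_v \in \R^k$ for $v \in A$, with the following properties.
\begin{enumerate}
  \item\label{itm:orth} If $v,v' \in A$ are distinct and do not clash, then $\ip{f_v,f_{v'}} = 0$.
  \item\label{itm:span} There is a basis system $\beta$ such that for every nonzero $y \in \C^k$, the vectors $\beta(v)$ with $v \in A$ and $\ip{f_v,y} \neq 0$ span $\C^d$.
\end{enumerate}
The {\em size} of the seed is $|A|$.
\end{definition}
\noindent
The two properties imply that the vectors $f_v \otimes \beta(v)$ form a blocking set in $\C^k \otimes \C^d$.
The additional requirement is that every pair that is not orthogonal on the first party clashes.

\subsection{The Lifting Theorem}

\begin{theorem}\label{thm:lifting}
If there is a $(k,d)$-seed of size $n$, then for every $N \geq 2$, the space $\C^k \otimes (\C^d)^{\otimes (N-1)}$ has a blocking set of size $n \cdot d^{N-2}$.
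\end{theorem}

\begin{proof}
Let $A$ and $(f_v)_{v \in A}$ form the seed.
Number the parties $0,1,\ldots,N-1$, where party $0$ has dimension $k$, and give every party $\ell \in [N-1]$ its own basis system $\beta^\ell$, to be chosen below.
Let $U$ be the set of all the vectors
\begin{equation}\label{eq:U}
f_{(b,s)} \otimes \beta^1(b,s^1) \otimes \cdots \otimes \beta^{N-1}(b,s^{N-1}),
\end{equation}
where $(b,s) \in A$ and $s^1, \ldots, s^{N-1} \in \Gamma$ satisfy $s^1 + \cdots + s^{N-1} = s$.
There are $n \cdot d^{N-2}$ choices for these indices.

We first check that different choices give orthogonal vectors.
Consider two choices, with indices $(b,s), (s^\ell)_\ell$ and $(b',s'), (s'^\ell)_\ell$.
If $(b,s)=(b',s')$, then $s^\ell \neq s'^\ell$ for some $\ell$, and $(b,s^\ell)$ clashes with $(b',s'^\ell)$.
If $(b,s)$ clashes with $(b',s')$, take $i$ with $b_i=b'_i$ and $s_i \neq s'_i$.
Then $s^\ell_i \neq s'^\ell_i$ for some $\ell$, so again $(b,s^\ell)$ clashes with $(b',s'^\ell)$.
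In both cases, the vectors are orthogonal on party $\ell$.
In the remaining case, they are orthogonal on party $0$, by Item~\ref{itm:orth} of Definition~\ref{def:seed}.

It remains to choose the basis systems so that $U$ is blocking.
For $X \subseteq [N-1]$ and $(b,s) \in \Omega$, define the subspace
\[ E_X(b,s) = \mathrm{span} \Big\{ \bigotimes_{\ell \in X} \beta^\ell(b,s^\ell) ~:~ \sum_{\ell \in X} s^\ell = s \Big\} \subseteq \calH_X.\]
For $X = \emptyset$, this means that $\calH_X = \C$, that $E_X(b,0)=\C$, and that $E_X(b,s) = \{0\}$ for $s \neq 0$.
Define the {\em weight} of a standard basis vector $\bigotimes_{\ell \in X} e_{s^\ell}$ of $\calH_X$ as $\sum_{\ell \in X} s^\ell \in \Gamma$.
If all the parties of $X$ use the standard system, then a standard basis vector of weight $r$ belongs to $E_X(b,r)$ for every $b$.

Let $\calB$ be the finite family of the sets $\{v \in A : \ip{f_v,y} \neq 0\}$, where $y$ ranges over the nonzero vectors of $\C^k$.
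Call a set $P \subseteq \Omega$ {\em rich} if for every $r \in \Gamma$, the vectors $f_{(b,s)}$ with $(b,s) \in A$ and $(b,s-r) \in P$ span $\C^k$.
Neither notion depends on the systems $\beta^\ell$.

\begin{claim}\label{claim:systems}
The systems $\beta^1, \ldots, \beta^{N-1}$ can be chosen so that the following holds.
\begin{enumerate}
  \item\label{itm:X} For every nonempty $X \subseteq [N-1]$, every $B \in \calB$, and every $r \in \Gamma$,
  \[ \sum_{(b,s) \in B} E_X(b,s-r) = \calH_X.\]
  \item\label{itm:Y} For every $Y \subseteq [N-1]$ and every rich set $P$,
  \[ \sum_{(b,s) \in A,~(b,u) \in P} f_{(b,s)} \otimes E_Y(b,s-u) = \C^k \otimes \calH_Y,\]
  where the sum runs over the pairs of elements of $A$ and $P$ that have the same $b$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:systems}]
These are finitely many spanning conditions, so by Lemma~\ref{lemma:generic}, we may verify each of them with a separate choice of systems.

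Let $\beta$ be the system from Item~\ref{itm:span} of Definition~\ref{def:seed}.
For $r \in \Gamma$, the relabeled system $\beta'_{i,c}(a) = \beta_{i,c}(a+r_i)$ satisfies $\beta'(b,s-r) = \beta(b,s)$.
Hence, for every $B \in \calB$, the vectors $\beta'(b,s-r)$ with $(b,s) \in B$ span $\C^d$.
Lemma~\ref{lemma:generic} now provides a single system $\beta^*$ such that for all $B \in \calB$ and all $r \in \Gamma$, the vectors $\beta^*(b,s-r)$ with $(b,s) \in B$ span $\C^d$.

For Item~\ref{itm:X}, give $\beta^*$ to one party $\ell \in X$, and give the standard system to all the others.
Let $z$ be a standard basis vector of $\calH_{X \setminus \{\ell\}}$, and let $\rho$ be its weight.
For every $(b,s) \in B$, the subspace $E_X(b,s-r)$ contains $\beta^*(b,s-r-\rho) \otimes z$.
These vectors span $\C^d \otimes z$ by the choice of $\beta^*$, and $z$ is arbitrary, so the sum is $\calH_X$.

For Item~\ref{itm:Y}, give the standard system to all the parties.
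Let $z$ be a standard basis vector of $\calH_Y$, and let $r$ be its weight.
Taking $u=s-r$, we see that the sum contains $f_{(b,s)} \otimes z$ whenever $(b,s) \in A$ and $(b,s-r) \in P$.
Since $P$ is rich, it contains $\C^k \otimes z$, and again $z$ is arbitrary.
\end{proof}

Fix systems as in the claim, and suppose that a biproduct vector is orthogonal to $U$.
One side of its bipartition avoids party $0$, so it has the form $x \otimes y$ with nonzero $x \in \calH_X$ and $y \in \C^k \otimes \calH_Y$, where $X \subseteq [N-1]$ is nonempty and $Y = [N-1] \setminus X$.
The only information that we retain about $x$ is the set
\[ P = \{ (b,u) \in \Omega ~:~ x \mbox{ is not orthogonal to } E_X(b,u) \}.\]

This set is rich.
Otherwise, there are $r \in \Gamma$ and a nonzero $y_0 \in \C^k$ orthogonal to all the vectors $f_{(b,s)}$ with $(b,s) \in A$ and $(b,s-r) \in P$.
The set $B = \{v \in A : \ip{f_v,y_0} \neq 0\}$ belongs to $\calB$, and $(b,s-r) \notin P$ for all $(b,s) \in B$.
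Thus $x$ is orthogonal to the sum in Item~\ref{itm:X} of the claim, contradicting $x \neq 0$.

Finally, take $(b,s) \in A$ and $(b,u) \in P$.
By~\eqref{eq:U}, the span of $U$ contains $E_X(b,u) \otimes f_{(b,s)} \otimes E_Y(b,s-u)$, up to the order of the factors.
The vector $x \otimes y$ is orthogonal to this subspace, whereas $x$ is not orthogonal to $E_X(b,u)$.
It follows that $y$ is orthogonal to $f_{(b,s)} \otimes E_Y(b,s-u)$.
As $P$ is rich, Item~\ref{itm:Y} of the claim yields $y=0$, a contradiction.
\end{proof}

\section{Constructions of Seeds}\label{sec:seeds}

We now construct the seeds behind our upper bounds.
Each of them satisfies Item~\ref{itm:span} of Definition~\ref{def:seed} for the same reason: every nonzero $y$ is non-orthogonal to many of the vectors $f_v$, and every set of that many vectors $\beta(v)$ spans the space.
Two lemmas supply these families, starting with the one for the first party.

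\begin{lemma}\label{lemma:dual}
For every $k \geq 1$, there are nonzero vectors $u_1,\ldots,u_k, u'_1,\ldots,u'_k \in \R^k$ such that $\ip{u_a,u'_c}=0$ whenever $a \neq c$, and every nonzero $y \in \C^k$ is non-orthogonal to at least $k+1$ of these $2k$ vectors.
\end{lemma}

\begin{proof}
Let $H$ be the $k \times k$ Hilbert matrix, $H_{a,c} = 1/(a+c-1)$.
It is positive definite, and all of its square submatrices are nonsingular by Cauchy's determinant formula.
Let $u'_1,\ldots,u'_k$ be a basis of $\R^k$ with Gram matrix $H$, and let $u_1,\ldots,u_k$ be the dual basis, so that $u'_c = \sum_a H_{c,a} u_a$.
For a nonzero $y$, the vector $z = (\ip{u_a,y})_a$ is nonzero, and $(\ip{u'_c,y})_c = Hz$.
If $z$ has exactly $j$ nonzero entries, then $Hz$ has fewer than $j$ zero entries, since otherwise some $j \times j$ submatrix of $H$ would be singular.
Together, $z$ and $Hz$ therefore have at least $j+(k-j+1)$ nonzero entries.
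\end{proof}

For the second party, we identify $\R^{2m}$ with $\R^m \otimes \R^2$ and let the basis used in $\R^2$ depend on the vector used in $\R^m$.
For integers $m \geq 1$ and $T \geq 2$, refer to the elements $\nu = (\tau,j)$ of $\Z_T \times \Z_m$ as {\em nodes}.
A {\em pairing} is a partition of the nodes into pairs, such that the two nodes of each pair have different values of $\tau$.
We write $\pi(\nu)$ for the pair that includes $\nu$.

\begin{lemma}\label{lemma:spanning}
For every pairing, there are orthonormal bases $(\alpha_{(\tau,j)})_{j \in \Z_m}$ of $\R^m$, one for each $\tau \in \Z_T$, and orthonormal bases $(\gamma_{\pi,\sigma})_{\sigma \in \Z_2}$ of $\R^2$, one for each pair $\pi$, such that every $2m+1$ of the vectors
\[ w_{\nu,\sigma} = \alpha_\nu \otimes \gamma_{\pi(\nu),\sigma}, \qquad \nu \in \Z_T \times \Z_m,~\sigma \in \Z_2, \]
span $\R^m \otimes \R^2$.
\end{lemma}

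\begin{proof}
For any $m$ given nodes, we can take each of the $T$ bases to be a permutation of the standard basis of $\R^m$, so that these nodes receive distinct vectors.
By Lemma~\ref{lemma:generic}, we may thus fix the bases so that every $m$ of the vectors $\alpha_\nu$ span $\R^m$.
By the same lemma, it suffices to find suitable bases of $\R^2$ for one given set $B$ of $2m+1$ indices $(\nu,\sigma)$.

Call a node {\em full} if it appears twice in $B$ and {\em half} if it appears once.
For a full node $\nu$, the span of the vectors indexed by $B$ contains $\alpha_\nu \otimes \R^2$, so there is nothing to prove if at least $m$ nodes are full.
Assume, then, that there are $m-q$ full nodes for some $q \geq 1$, and consequently $2q+1$ half nodes.

We take each basis of $\R^2$ to be $(e_0,e_1)$ or $(e_1,e_0)$.
The vector of every half node $\nu$ is then $\alpha_\nu \otimes e_0$ or $\alpha_\nu \otimes e_1$.
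Let $\delta$ be the number of half nodes of the first kind minus the number of those of the second.
Each pair contributes to $\delta$ an integer of absolute value at most $2$, and switching its basis reverses the sign of the contribution.
Going over the pairs and always choosing a sign opposite to that of the current sum, we obtain $|\delta| \leq 2$.
The number of half nodes is odd, so $|\delta|=1$, and there are at least $q$ half nodes of each kind.

For each $e \in \{e_0,e_1\}$, the span of the vectors indexed by $B$ now contains $\alpha_\nu \otimes e$ for at least $(m-q)+q=m$ distinct nodes $\nu$.
It therefore contains $\R^m \otimes e$, as needed.
\end{proof}

To view the vectors of Lemma~\ref{lemma:spanning} in the setting of Section~\ref{sec:lifting}, take $h=2$, $m_1=m$, and $m_2=2$, and let $J$ consist of the elements of $\Z_T$ and of the pairs.
For a node $\nu=(\tau,j)$, identify $(\nu,\sigma)$ with the element $(b,s) \in \Omega$ given by $b = (\tau,\pi(\nu))$ and $s=(j,\sigma)$.
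Let $A$ be the set of these $2mT$ elements.
The bases of the lemma extend to a basis system with $\beta(\nu,\sigma) = w_{\nu,\sigma}$, where the unused bases are arbitrary.
The clashes within $A$ are as follows.
\begin{itemize}
  \item Every two distinct elements with the same $\tau$ clash.
  \item Two elements $(\nu,\sigma)$ and $(\nu',\sigma')$ with different values of $\tau$ clash if and only if $\pi(\nu)=\pi(\nu')$ and $\sigma \neq \sigma'$.
\end{itemize}
The graph of clashes on $A$ hence consists of $T$ disjoint cliques of size $2m$ and a perfect matching whose edges connect different cliques.

\subsection{Equal Dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put $m=d/2$ and $T=2$, and pair $(0,j)$ with $(1,j)$ for every $j \in \Z_m$.
Number the elements of the two cliques as $v_1,\ldots,v_d$ and $v'_1,\ldots,v'_d$, so that $v_a$ is matched with $v'_a$.
Apply Lemma~\ref{lemma:dual} with $k=d$, and set $f_{v_a} = u_a$ and $f_{v'_a} = u'_a$.

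The distinct elements that do not clash are the pairs $v_a, v'_c$ with $a \neq c$, and their vectors are orthogonal.
Every nonzero $y \in \C^d$ is non-orthogonal to $f_v$ for at least $d+1 = 2m+1$ elements $v$, and by Lemma~\ref{lemma:spanning}, the corresponding vectors $\beta(v)$ span $\C^d$.
We thus have a $(d,d)$-seed of size $2d$, and Theorem~\ref{thm:lifting} turns it into a blocking set of size $2 d^{N-1}$ in $(\C^d)^{\otimes N}$.
Since $d>2$, this size is smaller than $d^N$, so the set is a GUPB.
\end{proof}

\subsection{One Large Party}

For more than two cliques, we replace Lemma~\ref{lemma:dual} with the following theorem of Lov\'asz, Saks, and Schrijver, as was done for UPBs in~\cite{AL01}.

\begin{theorem}[\cite{LSS89}]\label{thm:LSS}
If a graph on $n$ vertices is $(n-k)$-connected, then its vertices can be assigned vectors in $\R^k$ so that distinct non-adjacent vertices receive orthogonal vectors and every $k$ of the vectors are linearly independent.
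\end{theorem}

\begin{proposition}\label{prop:large}
For every $T \geq 2$ and every positive $d$ divisible by $4$, there is a $((T-1)d,d)$-seed of size $Td$.
\end{proposition}

\begin{proof}
Put $m=d/2$, and pair $(\tau,j)$ with $(\tau+1,j+m/2)$ for all $\tau \in \Z_T$ and $0 \leq j < m/2$.
The perfect matching in the graph of clashes then splits into $T$ {\em links} of $d/2$ edges each, where link $\tau$ connects clique $\tau$ to clique $\tau+1$.

This graph is $d$-connected.
Indeed, after fewer than $d$ vertices are deleted, every clique still has a vertex.
The edges of the matching are disjoint, so at most one link loses all of its edges, and the other links connect all the cliques.

Let $(f_v)_{v \in A}$ be the vectors given by Theorem~\ref{thm:LSS} with $k = Td-d$.
They are nonzero and satisfy Item~\ref{itm:orth} of Definition~\ref{def:seed}.
A nonzero $y \in \C^k$ is orthogonal to at most $k-1$ of them, hence non-orthogonal to at least $d+1$.
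Item~\ref{itm:span} now follows from Lemma~\ref{lemma:spanning}.
\end{proof}

\subsection{One Party of Dimension Three}

The last seed is a UPB of size $6$ in $\C^3 \otimes \C^2 \otimes \C^2$.
UPBs of this size in this space were known before~\cite{Feng06}, but we need one that stays unextendible when the last two parties are merged.

\begin{proposition}\label{prop:qutrit}
There is a $(3,4)$-seed of size $6$.
\end{proposition}

\begin{proof}
Take $h=2$ and $m_1=m_2=2$, and use in each factor the two bases $(e_0,e_1)$ and $(e_+,e_-)$, where $e_\pm = (e_0 \pm e_1)/\sqrt{2}$.
Let $A$ consist of the six elements of $\Omega$, numbered $1,\ldots,6$, whose vectors are
\[ e_0 \otimes e_0, \quad e_0 \otimes e_+, \quad e_1 \otimes e_0, \quad e_1 \otimes e_+, \quad e_+ \otimes e_1, \quad e_- \otimes e_-.\]
Up to scalar multiples, these vectors are
\begin{align*}
w_1 &= (1,0,0,0), & w_2 &= (1,1,0,0), & w_3 &= (0,0,1,0),\\
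w_4 &= (0,0,1,1), & w_5 &= (0,1,0,1), & w_6 &= (1,-1,-1,1).
\end{align*}
The first four form a basis, and
\[ w_5 = -w_1+w_2-w_3+w_4, \qquad w_6 = 2w_1-w_2-2w_3+w_4.\]
All eight coefficients are nonzero, and the four ratios between corresponding coefficients, namely $-2,-1,2,1$, are distinct.
Therefore, every four of the six vectors span $\C^4$.

The pairs that do not clash are $\{1,2\}$, $\{1,6\}$, $\{3,4\}$, $\{3,6\}$, $\{5,2\}$, and $\{5,4\}$.
Apply Lemma~\ref{lemma:dual} with $k=3$, and set
\[ (f_1,f_3,f_5) = (u_1,u_2,u_3), \qquad (f_4,f_2,f_6) = (u'_1,u'_2,u'_3).\]
Each of the listed pairs receives vectors $u_a$ and $u'_c$ with $a \neq c$, so Item~\ref{itm:orth} of Definition~\ref{def:seed} holds.
Every nonzero $y \in \C^3$ is non-orthogonal to at least four of the vectors $f_v$, so Item~\ref{itm:span} holds as well.
\end{proof}

\section{Arbitrary Local Dimensions}\label{sec:general}

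Here we complete the proofs of Theorems~\ref{thm:general},~\ref{thm:existence}, and~\ref{thm:large}.

\subsection{Lower Bounds}

The following bounds are known (see~\cite{Dem22,SBZZC23}), and we include their short proof to keep the paper self-contained.
The second one gives~\eqref{eq:lower}.

\begin{proposition}\label{prop:lower}
Every blocking set $U$ in $\C^{d_1} \otimes \cdots \otimes \C^{d_N}$ satisfies $|U| \geq D/d_\ell$ for all $\ell \in [N]$, and
\[(N-1) \cdot |U| \geq \sum_{\ell \in [N]} \frac{D}{d_\ell} - 1.\]
\end{proposition}

\begin{proof}
Fix $\ell$ and a nonzero $x \in \C^{d_\ell}$.
At least $D/d_\ell$ members of $U$ have an $\ell$th factor that is not orthogonal to $x$.
Otherwise, some nonzero $y \in \calH_{[N] \setminus \{\ell\}}$ would be orthogonal to the remaining parts of all such members, and $x \otimes y$ would be orthogonal to $U$.
This proves the first bound.
Taking $x$ to be the $\ell$th factor of a fixed $u \in U$, we see that $u$ is orthogonal on party $\ell$ to at most $|U| - D/d_\ell$ members.
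It is orthogonal to each of the other $|U|-1$ members on some party, and summing over $\ell$ gives the second bound.
\end{proof}

Theorem~\ref{thm:large} follows: its lower bound is the first bound of Proposition~\ref{prop:lower}, and its upper bound is obtained by applying Theorem~\ref{thm:lifting} to the seed of Proposition~\ref{prop:large}.

\subsection{Upper Bounds}

A {\em box} is a set $R = S_1 \times \cdots \times S_N$, where $S_1,\ldots,S_N$ are nonempty finite sets.
Its {\em sides} are the numbers $|S_\ell|$, and we write $g(R) = g(|S_1|,\ldots,|S_N|)$.
Blocking sets can be combined by the usual direct sum construction.

\begin{lemma}\label{lemma:boxes}
If $[d_1] \times \cdots \times [d_N]$ is partitioned into boxes $R_1, \ldots, R_t$, then
\[g(d_1,\ldots,d_N) \leq \sum_{i \in [t]} g(R_i).\]
\end{lemma}

\begin{proof}
The boxes decompose $\calH$ into pairwise orthogonal coordinate subspaces, each of which is a tensor product.
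Take a smallest blocking set in each of them, and let $U$ be their union.
The orthogonal projection onto any of these subspaces is a tensor product of local projections, so it maps a biproduct vector to a biproduct vector or to zero.
If a biproduct vector were orthogonal to $U$, then each of its projections would be orthogonal to the corresponding blocking set.
All of its projections would then vanish, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Theorem~\ref{thm:lifting} and Proposition~\ref{prop:qutrit} give a blocking set of size $6 \cdot 4^{N-2}$ in $\C^3 \otimes (\C^4)^{\otimes (N-1)}$.
The dimension of this space is $12 \cdot 4^{N-2}$, so the set is a GUPB.
For $d_1 \geq 3$ and $d_2,\ldots,d_N \geq 4$, partition $[d_1] \times \cdots \times [d_N]$ into the box $[3] \times [4]^{N-1}$ and single points.
By Lemma~\ref{lemma:boxes}, we have $g(d_1,\ldots,d_N) \leq D - 6 \cdot 4^{N-2} < D$.
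\end{proof}

To prove Theorem~\ref{thm:general}, we cover most of a box by cubes of even side and treat the leftover boxes recursively.
The side of the cubes is chosen so that the total cost of the recursion converges.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The lower bound is given by Proposition~\ref{prop:lower}.
For a box $R$, let $\Phi(R)$ and $\Psi(R)$ denote $|R|$ divided by its smallest and by its second smallest side, respectively, where sides are counted with multiplicity.
Each of the two quantities is a product of sides in fixed positions of the sorted order, so neither increases when a side is decreased.
We prove by induction on $|R|$ that
\begin{equation}\label{eq:induction}
g(R) \leq 12N \cdot \Phi(R) + 24N^2 \cdot \Psi(R).
\end{equation}
This implies the theorem, because $\Psi(R) \leq \Phi(R)$ and $12N+24N^2 \leq 28N^2$ for $N \geq 3$.

Let $R = [d_1] \times \cdots \times [d_N]$ with $d_1 \leq \cdots \leq d_N$, and write $\Phi = D/d_1$ and $\Psi = D/d_2$.
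If $d_1 < 4N$, then $g(R) \leq D < 4N \cdot \Phi$, and~\eqref{eq:induction} holds.
Otherwise, put $p = 2 \lfloor d_1/(4N) \rfloor$.
This is a positive even integer that satisfies
\[ \frac{d_1}{4N} \leq p \leq \frac{d_1}{2N} \qquad \mbox{and} \qquad d_1 - 2Np < 4N.\]
We have $g_N(p) \leq 2p^{N-1}$, by Theorem~\ref{thm:even} for $p \geq 4$ and trivially for $p=2$.
Partition the points $z \in R$ as follows.
\begin{itemize}
  \item The points with $z_1 > 2Np$ are taken as single points. Their number, and thus their total cost in Lemma~\ref{lemma:boxes}, is smaller than $4N \cdot \Phi$.
  \item The points with $z_1 \leq 2Np$ and $z_i \leq p \lfloor d_i/p \rfloor$ for all $i \geq 2$ are split into cubes of side $p$. There are at most $D/p^N$ cubes, so their total cost is at most $2D/p \leq 8N \cdot \Phi$.
  \item Every other point is placed in $R_i$, where $i \geq 2$ is the first index with $z_i > p \lfloor d_i/p \rfloor$.
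\end{itemize}
Each nonempty $R_i$ is a box with fewer points than $R$.
Its sides are bounded by those obtained from $d_1, \ldots, d_N$ by replacing $d_i$ with $p$.
The two smallest of the latter are $p$ and $d_1$, so
\[ \Phi(R_i) \leq \frac{D}{d_i} \leq \Psi \qquad \mbox{and} \qquad \Psi(R_i) \leq \frac{p}{d_1} \cdot \frac{D}{d_i} \leq \frac{\Psi}{2N}.\]
The induction hypothesis gives $g(R_i) \leq 12N \cdot \Psi + 12N \cdot \Psi = 24N \cdot \Psi$.
By Lemma~\ref{lemma:boxes}, we conclude that
\[ g(R) \leq 4N \cdot \Phi + 8N \cdot \Phi + (N-1) \cdot 24N \cdot \Psi,\]
which establishes~\eqref{eq:induction}.
\end{proof}

\begin{remark}
For equal odd dimensions $d \geq 5$, a single cube of side $d-1$ gives a better constant:
\[ g_N(d) \leq 2(d-1)^{N-1} + d^N - (d-1)^N \leq (N+2) \cdot d^{N-1}.\]
\end{remark}

\end{document}
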